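\documentclass[letterpaper,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\seq}{s_{\rm eq}}
\newcommand{\Seq}{\Sigma_{\rm eq}}

\begin{document}

\title{Golden-rule phase boundaries for Schr\"odinger cat states in an infinite-range spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite-range transverse-field Ising ferromagnet with an arbitrary subextensive few-body perturbation. Its dynamical phases have so far been located by multiplying the probability of a thermal fluctuation by a tunneling amplitude. We prove that, for most small longitudinal fields, the magnetization survives for at least the time obtained by {\it squaring} that amplitude. Wherever this time exceeds the inverse many-body level spacing, we prove that almost all eigenstates are localized in one well. Throughout the ordered range of transverse fields, this covers an interval of energy densities where the wells were predicted to mix. The proofs assume nothing about thermalization or level statistics, and they extend to asymmetric wells. If each well thermalizes, a golden-rule calculation indicates that both bounds are attained, so that both boundaries between the three species of cat states move.
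\end{abstract}

\maketitle

\section{Introduction}

An isolated many-body system can serve as its own heat bath, and according to the Eigenstate Thermalization Hypothesis (ETH) it does so in every eigenstate \cite{deutsch,sred}. When two ordered states are separated by an extensive barrier, one must also ask whether this bath suffices to connect them. Zhao, Kerridge and Huse (ZKH) \cite{zkh} argued that an infinite-range ferromagnet has three phases in this respect. In F1 the coupling between the up and down wells is below the many-body level spacing. In F2 the magnetization relaxes by tunneling, and in F3 by activation over the barrier. Serbyn {\it et al.} \cite{serbyn} recently applied the same F1/F2 criterion to the two branches of a first-order transition. Here we prove that the wells remain unmixed beyond the point allowed by this criterion, and we give a replacement for it.

Localization of eigenstates in wells was proved by Yin, Nandkishore and Lucas \cite{ynl} for weakly perturbed code Hamiltonians at low energy. We borrow their use of a weak longitudinal field to remove resonances, which for ground states goes back to Ref.~\cite{jms}. Exponentially slow relaxation at weak transverse field is proved in Refs.~\cite{yl,huang}. These works do not determine the exponent or locate a phase boundary. For coupled Wigner matrices, Stone, Yang and Yin \cite{syy} proved that mixing begins when the Hilbert--Schmidt norm of the coupling is of order one. We reach this threshold from the localized side in a few-body spin model, with no random-matrix input.

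The Hamiltonian of the $N$ spins-1/2, with total spin $\vec S$ and $0<\Gamma<1/2$, is
\begin{equation}\label{H}
H=H_0+H_1-hS_z~,\qquad H_0=-\frac{S_z^2}{2N}-\Gamma S_x~.
\end{equation}
Here $H_1$ is any Hermitian sum of terms acting on at most $k$ spins, with $k\ge1$ fixed and $\|H_1\|/N\to0$. The random couplings $\lambda N^{-p}\sum_{i<j}\varepsilon_{ij}s_i^zs_j^z$ of ZKH, with $1/2<p<1$, qualify with probability tending to one, since their norm is $O(N^{3/2-p})$. We fix an energy per spin $u$ in the ferromagnetic range $u_0<u<-\Gamma^2$, where $u_0=-(1+4\Gamma^2)/8$.

Write $s=S/N$ and $x=S_z/N$. The entropy per spin at given $s$ is
\[
\Sigma(s)=-(\tfrac12-s)\ln(\tfrac12-s)-(\tfrac12+s)\ln(\tfrac12+s)~.
\]
The smallest spin that reaches energy $u$ is $\seq=\sqrt{-2u-\Gamma^2}$, and we set $\Seq=\Sigma(\seq)$. For $s\ge\seq$ the barrier occupies $|x|<x_t$, where $x_t^2=2\big(|u|-\Gamma^2-\Gamma\sqrt{s^2-\seq^2}\big)_+$. The WKB {\it amplitude} for crossing it is $e^{-N\gamma}$ \cite{braun,zkh}, with
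\begin{equation}
\gamma(u,s)=\int_{-x_t}^{x_t}\kappa\,dx~,\qquad
\kappa(s,x)={\rm arcosh}\frac{|u|-x^2/2}{\Gamma\sqrt{s^2-x^2}}~.
\end{equation}
For $j=1,2$ define
\begin{equation}\label{gj}
g_j(u)=\max_{\seq\le s\le1/2}\,[\Sigma(s)-j\gamma(u,s)]~,\qquad \alpha_j=\Seq-g_j~.
\end{equation}
ZKH take the flip rate to be $e^{-N\alpha_1}$ and the phase F1 to be $g_1<0$. The squared amplitude in $\alpha_2$ is familiar from semiclassical rates for spins coupled to an {\it external} bath \cite{ks,jiang}. We show that it bounds the isolated system, and its exact eigenstates.

We first state the results. Let $\Pi_\pm$ project on the two signs of $S_z$, and let $\theta=\Pi_+-\Pi_-$. We take $N$ odd; for even $N$, use $S_z-1/2$ in $\theta$ and in the field term. Let $D$ be the number of eigenstates $|n\rangle$ with $E_n\le Nu$, and put
\begin{equation}
p_n=\langle n|\Pi_+|n\rangle~,\qquad
\chi(t)=\frac1D\sum_{E_n\le Nu}\re\langle n|\theta(t)\theta|n\rangle~.
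\end{equation}
Almost all of these $D$ states have energy density $u-o(1)$. An overline denotes the uniform average over $h$ in an interval $I_N$ that shrinks to the point $0$ as $N\to\infty$.

\medskip\noindent{\bf Theorem 1 (lifetime).} {\it For each $0<\alpha<\alpha_2(u)$ there is $c>0$ such that, if $|I_N|\ge e^{-cN}$ and $N$ is large,}
\begin{equation}
\overline{\sup_{0\le t\le e^{N\alpha}}[1-\chi(t)]}\le e^{-cN}~.
\end{equation}

\noindent{\bf Theorem 2 (localization).} {\it If $g_2(u)<0$, there is $c>0$ such that, if $|I_N|\ge e^{-cN}$ and $N$ is large,}
\begin{equation}
\overline{\frac1D\sum_{E_n\le Nu}p_n(1-p_n)}\le e^{-cN}~.
\end{equation}

Thus where $g_2<0$ an exponentially small field destroys all but an exponentially small fraction of the cats, and the system remembers its well for infinite time.

Let $u_j$ be the zero of $g_j$, and let $u_j'$ be the energy above which the maximum in (\ref{gj}) involves no tunneling. We show that for every $\Gamma$
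\begin{equation}\label{order}
u_0<u_1<u_2<-\Gamma/2<u_2'<u_1'<-\Gamma^2~,
\end{equation}
and that $\alpha_2>\alpha_1$ for all $u<u_1'$. The lifetime is therefore exponentially longer than the ZKH estimate throughout their phases F1 and F2. The phase diagram changes as follows.
\begin{center}
\begin{tabular}{l|c|l}
energy density & ZKH & this paper\\ \hline
$u_0<u<u_1$ & F1 & F1 (localization proved)\\
$u_1<u<u_2$ & F2 & F1 (localization proved)\\
$u_2<u<u_2'$ & F2 & F2 (assuming ETH)\\
$u_2'<u<u_1'$ & F2 & F3 (assuming ETH)\\
$u_1'<u<-\Gamma^2$ & F3 & F3 (assuming ETH)
\end{tabular}
\end{center}

Two things are not proved. One is the converse, that the wells do mix for $g_2>0$. It needs some assumption, since our class includes the integrable case $H_1=0$. The other is the position of the boundaries at exactly $h=0$. For both we give only a derivation based on the ETH, in Sec.~\ref{eth}.

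\section{Thermodynamics}

The total spin $S$ occurs with multiplicity $d_S=e^{N\Sigma(s)+O(\ln N)}$. In each copy, $H_0$ is tridiagonal in $S_z$, with diagonal entries $-Nx^2/2$ and hoppings of size $\frac12N\Gamma[\sqrt{s^2-x^2}+o(1)]$. Its lowest energy per spin tends to the minimum over $x$ of
\begin{equation}
w(s,x)=-x^2/2-\Gamma\sqrt{s^2-x^2}~.
\end{equation}
Gershgorin's bound gives one inequality here, and a spin coherent state gives the other. This minimum decreases strictly with $s$ and equals $u$ at $\seq$. Since $H_1-hS_z$ moves each eigenvalue by $o(N)$, the number of levels of $H$ below $Nu+O(1)$ is
\begin{equation}\label{count}
e^{N\Seq+o(N)}~.
\end{equation}
Also $\alpha_1>0$, because $\gamma(u,\seq)>0$ and $\Sigma$ is decreasing.

Next we show that the maximum in (\ref{gj}) is unique, which ZKH observed numerically for $j=1$. Take $\seq<s<|u|/\Gamma$. For $0\le x<x_t$, the equation
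\[
y^2-(2|u|-x^2)y+\Gamma^2(s^2-x^2)=0
\]
has roots $y=\Gamma\sqrt{s^2-x^2}\,e^{\pm\kappa}$, both larger than $\Gamma^2$. Hence $\gamma$ is the integral of $dx\,dy/y$ over the region between these roots. Integrating over $x$ first,
\begin{equation}
\gamma=\int_{|u|-\Delta}^{|u|+\Delta}\sqrt{\frac{2|u|y-y^2-\Gamma^2s^2}{y-\Gamma^2}}\;\frac{dy}{y}~,\qquad \Delta=\sqrt{u^2-\Gamma^2s^2}~.
\end{equation}
Differentiate in $s$, substitute $y\to\Gamma^2s^2/y$, and then set $y=|u|+\Delta\cos\vartheta$. The result is
\begin{equation}\label{slope}
-\partial_s\gamma=\int_0^\pi F(y)\,d\vartheta~,\qquad F(y)=\sqrt{\frac{y}{s^2-y}}~.
\end{equation}
A second derivative and an integration by parts give
\[
\partial_s^2\gamma=s\int_0^\pi\Big[\frac{\sqrt y}{(s^2-y)^{3/2}}+\Gamma^2F''(y)\sin^2\vartheta\Big]d\vartheta~.
\]
Now $F''\ge-\frac14s^2y^{-3/2}(s^2-y)^{-3/2}$, and $y\ge\Gamma s\sin\vartheta$ by Cauchy--Schwarz. The bracket is thus at least $3/4$ of its first term. So $\Sigma-j\gamma$ is strictly concave up to the barrier top $s=|u|/\Gamma$, beyond which it decreases.

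Setting $\Delta=0$ in (\ref{slope}) shows that the maximum lies at the barrier top exactly when $u>-\Gamma/2$ and
\begin{equation}\label{thermal}
\frac{j\pi\Gamma}{\sqrt{-u-\Gamma^2}}\ \ge\ \ln\frac{\Gamma-2u}{\Gamma+2u}~.
\end{equation}
On $(-\Gamma/2,-\Gamma^2)$ the left side increases to infinity and the right side decreases from infinity. They cross once, at $u_j'$, and $u_2'<u_1'$. The case $j=1$ is the ZKH line, while $j=2$ has the standard form of a quantum-to-thermal crossover \cite{affleck}. For $u<u_1'$ the unique $j=1$ maximizer has $\gamma>0$, and therefore $\alpha_2>\alpha_1$.

For $u<-\Gamma/2$, each $g_j$ is continuous and strictly increasing, and it is negative near $u_0$. For $u\ge-\Gamma/2$ it is positive; at the endpoint this follows from $\Sigma'(1/2)=-\infty$. Thus $g_j$ has a single zero $u_j$. Since $\gamma$ decreases with $s$,
\begin{equation}\label{gain}
g_2\le g_1-\gamma(u,1/2)~,
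\end{equation}
which gives $u_1<u_2$ and completes (\ref{order}).

The shift is substantial. For $\Gamma\to0$ with $|u|$ of order $1/\ln^2\Gamma$, we have $\Seq\to\ln2$ and $\gamma\simeq2\sqrt{2|u|}\,|\ln\Gamma|$ uniformly in $s$. Hence $u_j\simeq-(\ln2)^2/(8j^2\ln^2\Gamma)$, and $u_2/u_1\to1/4$.

\section{Eigenstate thermalization}\label{eth}

This section assumes the ETH within each well. It is not rigorous, and the proofs do not use it.

Consider an energy shell of about $D$ states, with level spacing about $1/D$. The tunneling operator $T$ between the wells has about $d_S$ singular values of size $e^{-N\gamma(u,s)}$ for each $S$. To exponential accuracy,
\[
\Tr|T|\sim e^{Ng_1}~,\qquad \Tr T^\dagger T\sim e^{Ng_2}~.
\]
Thermal states of a well are random superpositions of these channels, so off-diagonal elements obey $|T_{ab}|^2\sim\Tr T^\dagger T/D^2$. Their ratio to the level spacing is $e^{Ng_2/2}$. The wells therefore mix when $g_2>0$, at the golden-rule rate $\Tr T^\dagger T/D\sim e^{-N\alpha_2}$. Both theorems are then sharp, and F3 begins at $u_2'$. The earlier criterion uses $\Tr|T|/D$ as the matrix element, which amounts to adding exponentially many channels in phase.

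With exact Ising symmetry, the even and odd sectors are governed by $H_{\rm well}\pm T$. The diagonal elements of $T$ split each pair. The off-diagonal elements decide whether the two partners are built from the same state of the well. Paired cats that oscillate coherently should thus also persist up to $u_2$.

The exponent $\alpha_1$ keeps a static meaning. The probability of reaching the {\it middle} of the barrier at spin $s$ is $e^{-N\gamma}$, so a thermal eigenstate has $S_z\approx0$ with probability $e^{-N\alpha_1}$. This probability is what ZKH extracted from their diagonalizations.

\section{Eigenstate tails}

We begin the proofs by bounding the weight under the barrier, using Agmon's method \cite{agmon} in the two variables $S$ and $S_z$.

Fix a small $\epsilon>0$. Constants $C$ may depend on $\epsilon$, while constants $K$ do not; both may change from line to line. We write $a\lesssim b$ for $a\le e^{o(N)}b$, and $\|\cdot\|_q$ for Schatten norms. Let $L$ project on $|S_z|\le k$. Let $A$ be any operator obtained from $H$ by deleting some blocks, together with their transposes, between different eigenspaces of $(S,S_z)$. The field $h=o(1)$ may be complex.

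\medskip\noindent{\bf Lemma 1.} {\it There is a Lipschitz function $\phi(s,x)\ge0$ such that $W=e^{N\phi}$ has these properties for large $N$.

(a) If $\re z\le Nu+6$, then $\|W\psi\|\le C\big(\|\psi\|+\|W(A-z)\psi\|\big)$.

(b) If $A$ is Hermitian and $P_A$ projects on its energies up to a cutoff $z\le Nu+6$, then $\|WP_A\|\le C$.

(c) $\|LW^{-1}\|_{2j}^{2j}\lesssim e^{N(g_j+K\epsilon)}$ for $j=1,2$.}

\medskip
To construct $\phi$, extend $\kappa$ by zero outside the barrier. Inside the barrier $s^2-x^2\ge\Gamma^2$, so $\kappa$ is bounded and continuous. By uniform approximation, choose a Lipschitz $\tilde\kappa$, even in $x$, with
\[
(\kappa-2\epsilon)_+\le\tilde\kappa\le(\kappa-\epsilon)_+~.
\]
For $s<\seq$ set $\tilde\kappa(s,x)=\tilde\kappa(\seq,x)$. Define
\begin{equation}\label{phi}
\phi(s,x)=\min\Big\{\int_{-\infty}^x\tilde\kappa\,dx',\ \int_x^\infty\tilde\kappa\,dx'\Big\}+|\Sigma'(\seq)|\,(\seq-\epsilon-s)_+~.
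\end{equation}

For $s\ge\seq$ we have $2\phi(s,0)\ge\gamma-2\epsilon$, so $\Sigma-2j\phi(s,0)\le g_j+K\epsilon$. The last term of (\ref{phi}) and the concavity of $\Sigma$ extend this bound to $s<\seq$. Summing $d_Se^{-2jN\phi}$ over the range of $L$ gives (c).

On the closure of $\{\phi>0\}$ there is a $\mu>0$ such that
\begin{equation}\label{margin}
-x^2/2-\Gamma\sqrt{s^2-x^2}\cosh\tilde\kappa\ \ge\ u+\mu~.
\end{equation}
Indeed, on the closure of the set where the first term of (\ref{phi}) is positive, $x$ lies between two points with $\kappa\ge\epsilon$. It is thus strictly inside the barrier, where $\tilde\kappa<\kappa$. Lowering $s$ below $\seq$ only increases the left side. At the remaining points, $\tilde\kappa=0$ and $s\le\seq-\epsilon$, so the left side is $w>u$. Compactness then gives $\mu$.

In the Hermitian part of $WH_0W^{-1}$, each hopping is multiplied by at most $\cosh\tilde\kappa+o(1)$. By Gershgorin's bound, this Hermitian part is at least $N$ times the left side of (\ref{margin}), up to $o(N)$. Deleting hoppings does not spoil the bound.

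The perturbation changes $S$ and $S_z$ by at most $k$ each. It thus splits into at most $(2k+1)^2$ pieces, each a direct sum of blocks of norm at most $\|H_1\|$. Because $\phi$ is Lipschitz, conjugation by $W$ multiplies each block by a bounded factor. So $H_1-hS_z$ contributes only $o(N)$, with or without deletions. Since $W=1$ where $\phi=0$, we obtain
\begin{equation}\label{agmon}
\tfrac12\mu N\|W\psi\|^2\le\re\langle\psi|W^2(A-z)|\psi\rangle+CN\|\psi\|^2~.
\end{equation}

Cauchy--Schwarz now gives (a). For (b), let $\psi$ be a normalized top eigenvector of $P_AW^2P_A$. The vector $(A-z)\psi$ lies in the range of $P_A$, so
\[
\langle\psi|W^2(A-z)|\psi\rangle=\|WP_A\|^2\langle\psi|A-z|\psi\rangle\le0~.
\]
Inserting this in (\ref{agmon}) proves (b).

\section{Dynamics}\label{dyn}

We now prove Theorem 1. Set $\ell=e^{-\epsilon N/2}$ and $\eta=e^{-N\alpha}$. If $|I_N|\ge\ell$, cover $I_N$ by at most $2|I_N|/\ell$ intervals of length $\ell$, and absorb the field at the center of each into $H_1$. Our estimates depend on $H_1$ only through $k$ and a bound on its norm. It therefore suffices to average over $|h|\le\ell/2$.

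With $\omega_{nm}=E_n-E_m$, the quantity to be bounded is
\begin{equation}
\Xi=\sum_{E_n\le Nu}\sum_m|\theta_{nm}|^2\min\{1,\omega_{nm}^2/\eta^2\}~.
\end{equation}
Since $D[1-\chi(t)]=\sum_{E_n\le Nu}\sum_m|\theta_{nm}|^2(1-\cos\omega_{nm}t)$, we have $1-\chi(t)\le2\Xi/D$ for $t\le1/\eta$.

\subsection*{The coupling between the wells}

Write $H=H_d+B-hS_z$, where $H_d$ commutes with $\theta$ and $B$ anticommutes with it. Then $B=LBL$ and $\|B\|\le CN$. Let $P$ project on the states of $H_d$ with energy at most $Nu+6$, and let $Q=1-P$. Both commute with $\theta$.

First we remove the nearly open channels. Let $L'$ be the part of $L$ on which $\phi\ge\epsilon$, and put $B'=L'BL'$ and $H'=H_d+B'-hS_z$. By Lemma 1(c),
\begin{equation}\label{rank}
{\rm rank}(H-H')\le2e^{4\epsilon N}\|LW^{-1}\|_4^4\lesssim e^{N(g_2+K\epsilon)}~,
\qquad \|B'W^{-1}\|\le CN\ell^2~.
\end{equation}

At $h=0$, the operator $QH'Q$ is at least $Nu+5$ on the range of $Q$. To see this, suppose that it has a normalized eigenvector $\psi$ with eigenvalue $\lambda<Nu+5$. Then $(H'-\lambda)\psi=PB'\psi$, and Lemma 1(a,b) gives $\|W\psi\|\le CN$. By (\ref{rank}), $\langle B'\rangle=o(1)$. Hence $\lambda=\langle H_d\rangle+o(1)\ge Nu+6-o(1)$, a contradiction.

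It follows that $G_Q=Q[Q(H'-z)Q]^{-1}Q$ is analytic, with norm at most 2, for $\re z\le Nu+4$ and $|h|\le2\ell$. We only need $|z|\le2N$. Eliminating $Q$ \cite{feshbach} gives
\begin{align}
\Psi(z,h)&=P-G_Q(B'-hS_z)P~,\\
X(z,h)&=(H'-z)\Psi=P(H_d-z-hS_z)P+Y~,\\
Y(z,h)&=PB'P-P(B'-hS_z)G_Q(B'-hS_z)P~.
\end{align}
The operator $X$ acts on the range of $P$ and is Hermitian for real arguments. For real $h$ and $\im z>0$, it satisfies $X^{-1}=P(H'-z)^{-1}P$.

Lemma 1(b) and (\ref{rank}) give $\|Y\|\le CN^2\ell^2$. By Cauchy's estimate,
\begin{equation}\label{deriv}
\|\partial_zY\|\le\tfrac18~,\qquad\|\partial_hY\|\le\tfrac18\qquad\mbox{for }\re z\le Nu+3,\ |h|\le\ell~.
\end{equation}
Because $P\Psi=P$ and $\theta$ commutes with $P$, we have the exact identity
\[
[\theta,X]=\Psi(\bar z,\bar h)^\dagger\,[\theta,B']\,\Psi(z,h)~.
\]
Lemma 1(a,b) gives $\|W\Psi\|\le CN$. H\"older's inequality and Lemma 1(c) then yield
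\begin{equation}\label{HS}
\|[\theta,X]\|_2\le CN\,\|L\Psi(\bar z,\bar h)\|_4\,\|L\Psi(z,h)\|_4~,\qquad
\|[\theta,X]\|_2^2\le\Lambda\equiv e^{N(g_2+K\epsilon)}~.
\end{equation}
The two tails each enter with a fourth power, which is how $g_2$ appears.

\subsection*{A golden-rule inequality}

Ordinary perturbation theory does not apply, because the coupling can move levels by many spacings. We instead average the logarithm of a determinant, in the spirit of the trace formulas of scattering theory \cite{dk}.

\medskip\noindent{\bf Lemma 2.} {\it Let $J=[-N,Nu+2]$ and $R=[X(E,h)-i\eta]^{-1}$. Then}
\begin{equation}\label{golden}
\overline{\int_J\eta^2\|[\theta,R]\|_2^2\,dE}\ \lesssim\ \Lambda/\ell^2~.
\end{equation}

For real $E$ and $h$, the operator $\Omega=1+2i\eta R$ is unitary. Use subscripts $\pm$ for blocks with respect to $\theta$. Then
\[
\frac{\det(X-i\eta\theta)}{\det(X-i\eta)}=\det\Omega_{--}~,\qquad
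\Omega_{--}^\dagger\Omega_{--}=1-\Omega_{+-}^\dagger\Omega_{+-}~.
\]
Unitarity also gives $\|\Omega_{+-}\|_2=\|\Omega_{-+}\|_2$. Using $-\ln(1-a)\ge a$,
\begin{equation}\label{U}
U\equiv\ln\left|\frac{\det(X-i\eta)}{\det(X-i\eta\theta)}\right|\ \ge\ \tfrac12\|\Omega_{+-}\|_2^2=\tfrac14\eta^2\|[\theta,R]\|_2^2~.
\end{equation}

Split $X=X_d+V$ into diagonal and off-diagonal blocks, and define
\[
f_1=\ln\left|\frac{\det(X-i\eta)}{\det(X_d-i\eta)}\right|~,\qquad
f_2=\ln\left|\frac{\det(X-i\eta\theta)}{\det(X_d-i\eta\theta)}\right|~.
\]
For real arguments the two denominators have equal modulus, so $U=f_1-f_2$. We continue $f_1$ in the energy and $f_2$ in the field.

Take $h$ real and $\im z=y\ge0$. For $0\le\tau\le1$, the operator $X_d+\tau V$ is a convex combination of $X$ and $\theta X\theta$. By (\ref{deriv}), its imaginary part is at most $-y/2$. So $R_\tau=(X_d+\tau V-i\eta)^{-1}$ is analytic, with norm at most $(\eta+y/2)^{-1}$, and $f_1$ is harmonic in $z$. Since $\Tr R_0V=0$,
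\begin{equation}\label{f1}
|f_1|\le\int_0^1|\Tr R_\tau V|\,d\tau=\int_0^1\tau\,|\Tr R_\tau VR_0V|\,d\tau\le\frac{C\Lambda}{(y+\eta)^2}~.
\end{equation}

Now take $E$ real and $\im h=y\ge0$. Because $\theta S_z\ge1/2$, Eq.~(\ref{deriv}) gives $\theta\im X_d\le-y/4$. Both blocks of $X_d-i\eta\theta$ therefore have analytic inverses, of norm at most $(\eta+y/4)^{-1}$. We have $f_2=\ln|\det(1-Z)|$, where
\[
Z=(X_{++}-i\eta)^{-1}X_{+-}(X_{--}+i\eta)^{-1}X_{-+}~.
\]
Thus $f_2$ is subharmonic in $h$. At $h=i\ell/2$ we also have $\|Z\|\le C\|Y\|^2/\ell^2\le1/2$, so that $f_2\ge-2\|Z\|_1$ there. Consequently
\begin{equation}\label{f2}
f_2\le\|Z\|_1\le\frac{C\Lambda}{(y+\eta)^2}~,\qquad f_2(E,i\ell/2)\ge-\frac{C\Lambda}{\ell^2}~.
\end{equation}

Consider the harmonic measure of the upper unit half-disc, seen from $i/2$. Its density $\varpi(\xi)$ on the diameter is bounded below for $|\xi|\le1/2$. Its density at the point $e^{i\vartheta}$ of the arc is $O(\sin\vartheta)$, by reflection of the Poisson kernel. Fix $E_*\in J$. Apply the mean-value property to $f_1$ and the sub-mean-value property to $f_2$, using (\ref{f1}) and (\ref{f2}) at the interior point and on the arc:
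\[
\int\varpi(\xi)f_1(E_*+\xi,h)\,d\xi\le C\Lambda\ln\frac2\eta~,\qquad
\int\varpi(\xi')f_2(E,\ell\xi')\,d\xi'\ge-\frac{C\Lambda}{\ell^2}\ln\frac2\eta~.
\]
Integrate each inequality over the other variable with the weight $\varpi$, and subtract:
\[
\iint\varpi(\xi)\varpi(\xi')\,U(E_*+\xi,\ell\xi')\,d\xi\,d\xi'\lesssim\Lambda/\ell^2~.
\]
Since $U\ge0$, we may restrict to $|\xi|,|\xi'|\le1/2$ and drop the weights. Covering $J$ with $O(N)$ unit intervals and using (\ref{U}) proves the lemma.

\subsection*{The lifetime}

It remains to pass from $R$ to $G=(H-z)^{-1}$, with $z=E+i\eta$. Let $G_P=X(z,h)^{-1}$ and $\delta=Y(z,h)-Y(E,h)$, so that $G_P^{-1}=R^{-1}+\delta$. We have $\|G_P\|\le1/\eta$ and $\|\delta\|\le\eta/8$. Cauchy's estimate applied to (\ref{HS}) gives $\|[\theta,\delta]\|_2\le C\eta\sqrt\Lambda$. The identity
\[
[\theta,G_P]=(1-G_P\delta)\,[\theta,R]\,(1-\delta G_P)-G_P[\theta,\delta]G_P
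\]
shows that (\ref{golden}) also holds for $G_P$. The difference $PGP-G_P$ has norm at most $2/\eta$, and its rank is bounded by (\ref{rank}). Hence
\begin{equation}\label{PGP}
\overline{\int_J\eta^2\|P[\theta,G]P\|_2^2\,dE}\lesssim e^{N(g_2+K\epsilon)}~.
\end{equation}

Let $P_a$ project on the eigenstates of $H$ with energy at most $Nu+a$. For two states in $P_1$,
\[
|\langle n|[\theta,G]|m\rangle|=\frac{|\theta_{nm}\,\omega_{nm}|}{|E_n-z|\,|E_m-z|}~.
\]
Integrating the square over just $|E-E_n|\le\eta$ gives
\[
\Xi\le6\eta\int_J\|P_1[\theta,G]P_1\|_2^2\,dE+\|(1-P_1)\theta P_0\|_2^2~.
\]
We insert $1=P+Q$ on both sides of the commutator. Since $\eta\int G^\dagger G\,dE=\pi$, each term containing $Q$ contributes at most $C\|QP_1\|_2^2$. Therefore
\begin{equation}\label{Xi}
\Xi\le C\eta\int_J\|P[\theta,G]P\|_2^2\,dE+C\|QP_1\|_2^2+\|(1-P_1)\theta P_0\|_2^2~.
\end{equation}

The last two terms connect states whose energies differ by at least one. Dividing matrix elements by these differences gives
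\[
\|QP_1\|_2\le\|(B-hS_z)P_1\|_2~,\qquad\|(1-P_1)\theta P_0\|_2\le2\|BP_0\|_2~.
\]
Lemma 1(b,c) gives $\|BP_1\|_2^2\lesssim e^{N(g_1+K\epsilon)}$, and (\ref{count}) gives $\|hS_zP_1\|_2^2\lesssim\ell^2e^{N\Seq}$. Combining these with (\ref{PGP}) and (\ref{Xi}),
\begin{equation}\label{final}
\overline{\Xi/D}\ \lesssim\ e^{-N(\alpha_2-\alpha-K\epsilon)}+e^{-N(\alpha_1-K\epsilon)}+e^{-N\epsilon}~.
\end{equation}
For $\alpha<\alpha_2$ and small enough $\epsilon$, all three terms are exponentially small. This proves Theorem 1.

\section{Eigenstate localization}

Theorem 1 reaches beyond the inverse level spacing when $g_2<0$. To reach infinite time we must also exclude anomalously close resonances. This is usually the role of a Wegner estimate \cite{wegner}; here it follows from concavity.

Order the eigenvalues. The sum $\mathcal E_r(h)$ of the lowest $r$ is a minimum of linear functions of $h$. It is thus concave, with slope at most $rN/2$ in magnitude. Wherever $E_r<E_{r+1}$,
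\[
-\mathcal E_r''=2\sum_{n\le r<m}\frac{|(S_z)_{nm}|^2}{E_m-E_n}~,
\]
and the integral of this expression over $h$ is at most $rN$. Sum over $r\le D_*$, where $D_*=\max_hD\lesssim e^{N\Seq}$. Every pair with $E_n<E_m$ and $E_n\le Nu$ appears at least once, namely when $r$ is the number of levels not above $E_n$. It follows that
\begin{equation}\label{wegner}
\overline{\sum_{E_n\le Nu}\ \sum_{m:\,0<|\omega_{nm}|\le\eta}|(S_z)_{nm}|^2}\ \le\ \frac{\eta ND_*^2}{\ell}~.
\end{equation}

Exact degeneracies cause no difficulty. The eigenvalues form analytic branches, which either coincide identically or cross at isolated values of $h$ \cite{kato}. Away from those values, first-order perturbation theory shows that $S_z$ restricted to an eigenspace is a multiple of the identity.

In a cat state, $\theta$ and $S_z$ are necessarily correlated. Indeed, $\theta S_z\ge1/2$ gives, in any eigenstate,
\begin{equation}\label{cov}
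\langle\theta S_z\rangle-\langle\theta\rangle\langle S_z\rangle
=2(1-p_n)\langle\Pi_+S_z\rangle-2p_n\langle\Pi_-S_z\rangle\ \ge\ 2p_n(1-p_n)~.
\end{equation}
For almost every $h$, the left side equals $\sum_{m:\,E_m\ne E_n}\theta_{nm}(S_z)_{mn}$. Sum over $E_n\le Nu$, split the sum at $|\omega_{nm}|=\eta$, and apply Cauchy--Schwarz to each part. At small frequencies we use $\sum_m|\theta_{nm}|^2=1$ and (\ref{wegner}). At large frequencies we use $\|S_z\|\le N/2$ and the definition of $\Xi$. This gives
\begin{equation}
\overline{\frac1D\sum_{E_n\le Nu}p_n(1-p_n)}\ \lesssim\ e^{-N(\alpha-\Seq-\epsilon/2)/2}+\Big(\overline{\Xi/D}\Big)^{1/2}~.
\end{equation}
If $g_2<0$, we can choose $\Seq<\alpha<\alpha_2$. For small $\epsilon$ both terms are then exponentially small, by (\ref{final}). This proves Theorem 2.

\section{Asymmetric wells}

The same proof applies without Ising symmetry. Let $H_0=Nf(S_z/N)-\Gamma S_x$, with $f$ a real polynomial and $\Gamma>0$, and let $w=f(x)-\Gamma\sqrt{s^2-x^2}$. Suppose that for some $\seq\in(0,1/2)$ the set $\{x:w(s,x)\le u\}$ satisfies two conditions:
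\begin{itemize}
\item It is empty for $s<\seq$.
\item For $\seq\le s\le1/2$ it consists of two disjoint closed intervals, whose inner endpoints $x_-(s)<x_+(s)$ are continuous in $s$.
\end{itemize}
This describes two branches of equal entropy that are connected only by tunneling, a situation studied for cubic $f$ in Ref.~\cite{serbyn}. Between the endpoints set
\[
\kappa={\rm arcosh}\frac{f(x)-u}{\Gamma\sqrt{s^2-x^2}}~,\qquad\gamma=\int_{x_-}^{x_+}\kappa\,dx~,
\]
and define $g_j$ by (\ref{gj}). Choose $x_0$ inside the barrier at $s=1/2$. The barriers are nested, so $x_0$ lies inside all of them. Then {\it Theorems 1 and 2 hold, with the wells defined by the sign of $S_z-Nx_0$.}

The inner endpoints lie strictly inside $|x|<s$, so $\kappa$ is again bounded and continuous. The count (\ref{count}) is unchanged. We keep the weight (\ref{phi}), dropping the evenness of $\tilde\kappa$, and make two changes.

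First, we cut each spin sector at the middle of its action. That is, in the proof we take $\theta$ to be the sign of $\int_{-\infty}^x\tilde\kappa-\int_x^\infty\tilde\kappa$, with ties counted as positive. We let $L$ project on the points within $k$ steps, in both $S$ and $S_z$, of a point with opposite $\theta$. On $L$ the two integrals agree up to $O(1/N)$, so Lemma 1 holds as before.

Second, we couple the field to $M=S_z-Nx_0$. For $|h|\le2\ell$ this only shifts all energies by $o(1)$. The inequality $\theta M\ge1/2$ can now fail, but only next to $x_0$ or between $x_0$ and the cut. There $\phi$ is bounded below by a positive constant. By Lemma 1(b), low-energy states have exponentially small weight on that set. Hence $P\theta MP\ge[\frac12-o(1)]P$, which is enough for (\ref{f2}). Likewise (\ref{cov}) holds up to an exponentially small error, and replacing $\theta$ by the sign of $M$ changes $p_n$ and $\chi$ by exponentially small amounts. The remaining steps are identical.

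Ref.~\cite{serbyn} predicts eigenstates that mix the two branches whenever $g_1>0$. Under the conditions above, Eq.~(\ref{gain}) and Theorem 2 show that, for most values of the field, almost all eigenstates remain on a single branch as long as $g_2<0$. This includes the whole range $0<g_1<\gamma(u,1/2)$.

\end{document}
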